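\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\cMaT}{c^T_{\mathrm{Ma}}}
\newcommand{\csmT}{c^T_{\mathrm{SM}}}
\newcommand{\word}[1]{\texttt{#1}}
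\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Mather classes in depth two]{Mather classes of Schubert varieties in flag manifolds of depth two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/P$ be a complex flag manifold for which the unipotent radical of $P$ is at most two-step nilpotent. Examples are all symplectic and orthogonal Grassmannians, all adjoint varieties, and the cominuscule spaces, where the radical is abelian. We give a subtraction-free recursion, in terms of the root system, for the characteristic cycles of the Schubert cells in $G/P$. It yields formulae for the torus equivariant Mather classes and the local Euler obstructions of all Schubert varieties in $G/P$, and for the characteristic cycles of their intersection homology sheaves. This extends the calculation of Mather classes by Mihalcea and Singh beyond the cominuscule case.
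\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $Y$ be an irreducible subvariety of a complex projective manifold $X$. MacPherson \cite{Mac} attached to $Y$ a constructible function $\Eu_Y$, the local Euler obstruction, whose Chern class is the Mather class of $Y$. Equivalently, the Mather class records the class of the conormal space $T^*_YX\subset T^*X$, taken equivariantly for the dilation of the fibres \cite{Sab,AMSS}. If a torus $T$ acts on $X$ and preserves $Y$, there is an equivariant version $\cMaT(Y)$, due to Ohmoto \cite{Ohm}.

Let $G$ be a complex semisimple group, with a maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subset P$. Write $R\supset R^+\supset\Delta$ for the roots, the positive roots and the simple roots, and $W$ for the Weyl group. When $G/P$ is cominuscule, Mihalcea and Singh \cite[Thm.~1.1]{MS} calculated the equivariant Mather classes of its Schubert varieties and of their pull-backs. Their proof resolves the conormal space by means of a homogeneous vector bundle, whose existence relies on the cominuscule hypothesis. We use a different method to treat a larger class of spaces.

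Let $h_P$ be the coweight which takes the value $0$ on the simple roots of the Levi subgroup of $P$, and $1$ on the other simple roots. The \emph{depth} of $G/P$ is $\max_{\gamma\in R}\gamma(h_P)$, the nilpotency class of the unipotent radical of $P$. For simple $G$, depth one means cominuscule. The spaces of depth at most two are, up to isomorphism and in Bourbaki's numbering:
\begin{itemize}
\item the Grassmannians and the two-step flag manifolds of type A;
\item all isotropic Grassmannians $\mathrm{IG}(k,2n)$ and $\mathrm{OG}(k,n)$, and $D_n/P_{1,n}$;
\item $E_6/P_i$ for $i\ne4$, $E_6/P_{1,6}$, $E_7/P_i$ for $i=1,2,6,7$, $E_8/P_1$, $E_8/P_8$, $F_4/P_1$, $F_4/P_4$ and $G_2/P_2$.
\end{itemize}

We index the Schubert cells of $X=G/P$ by the orbit $\cH=Wh_P$. For $h=uh_P$ let $X_h^\circ=BuP/P$. Denote its closure by $X_h$, its dimension by $\ell(h)$, and the Bruhat order by $\le$. Define integers $e_{w,v}$ and $n_{h,v}$ by
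\begin{equation}\label{E:def}
\Eu_{X_w}=\sum_{v\le w}e_{w,v}\one_{X_v^\circ},\qquad
\one_{X_v^\circ}=\sum_{h\le v}(-1)^{\ell(v)-\ell(h)}n_{h,v}\Eu_{X_h}.
\end{equation}
Up to sign, $n_{h,v}$ is the multiplicity of $T^*_{X_h}X$ in the characteristic cycle of the cell $X_v^\circ$. We collect these numbers in the formal sum
\[ N_h=\sum_v n_{h,v}[v]\ \in\ \Z[\cH]. \]
The group $W$ acts on $\Z[\cH]$ by $u[v]=[uv]$. For $\alpha\in\Delta$ define a linear operator by
\[
\theta_\alpha[v]=\begin{cases}[v]+[s_\alpha v]&\text{if }\alpha(v)\ne0,\\ 0&\text{if }\alpha(v)=0.\end{cases}
\]

Suppose that $\gamma(h)\in\{0,\pm1,\pm2\}$ for all $\gamma\in R$. A \emph{cap} of $h$ is a subsystem $\Gamma\subset R$ of type $A_2$ spanned by adjacent simple roots $\alpha,\beta$ with $\alpha(h)=\beta(h)=1$. We also allow two sporadic caps.
\begin{itemize}
\item In a component of type $G_2$ with simple roots $\alpha$ (short) and $\beta$, if $\alpha(h)=1$ and $\beta(h)=-1$, then $\{\pm\alpha\}$ is a cap.
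\item In a component of type $F_4$, if $\alpha_1,\dots,\alpha_4$ take the values $0,0,0,1$ on $h$, then the subsystem of type $A_2$ spanned by $\alpha_4$ and the highest short root is a cap.
\end{itemize}
Consider the following rules.
\begin{enumerate}[label=(R\arabic*),start=0]
\item If $\alpha(h)\le0$ for all $\alpha\in\Delta$, then $N_h=[h]$.
\item If $\Gamma$ is a cap of $h$, then $N_h=\sum_{u\in W_\Gamma}uN_h^{\perp}$. Here $N_h^\perp$ is the sum attached to the same $h$ by the root system $\Gamma^\perp$ of all roots orthogonal to $\Gamma$, with positive roots $\Gamma^\perp\cap R^+$.
\item If simple roots $\alpha$ (short) and $\beta$ (long) are joined by a double edge, and $\alpha(h)=1$, $\beta(h)=0$, then $N_h=rN_{rh}$, where $r=s_{\alpha+\beta}$.
\item If none of the above applies, then $N_h=\theta_\alpha N_{s_\alpha h}$, with $\alpha\in\Delta$ chosen as follows. If no positive root takes the value $2$ on $h$, choose any $\alpha$ with $\alpha(h)=1$. Otherwise let $\gamma\in R^+$ be of minimal height subject to $\gamma(h)=2$, and choose $\alpha$ with $\alpha(\gamma^\vee)>0$, short if possible.
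\end{enumerate}

To pass to homology we use the left Demazure--Lusztig operators
$\cT_\alpha=s_\alpha+(s_\alpha-1)/\alpha$, where $s_\alpha$ acts on the equivariant Chow group of a flag manifold through left multiplication. They define a representation $u\mapsto\cT_u$ of $W$. By \cite[Thm.~1.1]{MNS}, which builds on \cite{AM}, the Chern--Schwartz--MacPherson (CSM) class of a cell in any $G/Q$ is
\begin{equation}\label{E:csm}
\csmT(BuQ/Q)=\cT_u[pt],
\end{equation}
where $pt$ is the $B$-fixed point. Let $W^Q$ be the set of minimal length representatives of $W/W_Q$. We can now state our main result.

\begin{theorem}\label{thm:main}
Let $G/P$ be a flag manifold of depth at most two, of any Lie type.
\begin{enumerate}[label=(\alph*)]
\item The sums $N_h$ satisfy the rules \textup{(R0)--(R3)}, and are determined by them.
\item For $v,w\in\cH$, the local Euler obstruction and the equivariant Mather class are
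\begin{align*}
e_{w,v}&=(-1)^{\ell(w)-\ell(v)}\sum_{k\ge0}\ \sum_{v=v_0<\dots<v_k=w}(-1)^k\,n_{v_0,v_1}\cdots n_{v_{k-1},v_k},\\
\cMaT(X_w)&=\sum_{u\in W^P}e_{w,uh_P}\,\cT_u[pt].
\end{align*}
\item Let $Q\supset B$ be any parabolic subgroup, and let $Y\subset G/Q$ be a Schubert variety which is either pulled back from $G/P$ or stable under $P$. Put $\epsilon=1$ in the first case and $\epsilon=-1$ in the second, so that $Y=\{gQ: g^\epsilon P\in X_w\}$ for some $w\in\cH$. Then
\[ \cMaT(Y)=\sum_{u\in W^Q}e_{w,u^\epsilon h_P}\,\cT_u[pt]. \]
\end{enumerate}
\end{theorem}

In a cominuscule space only (R0) and (R3) occur. Examples in types $C_3$ and $G_2$ are worked out in \S\ref{ss:examples}. As an application, Corollary~\ref{cor:IH} gives the characteristic cycle of the intersection homology (IH) sheaf of every Schubert variety in these spaces.

The proof rests on two geometric statements, both valid in every $G/P$. The first concerns the action of a simple reflection on conormal cycles, studied by Hotta \cite{Hot} and by Kashiwara and Tanisaki \cite{KT}. This action has correction terms, which come from intersections of conormal spaces in codimension one. Proposition~\ref{prop:free} shows that they vanish if the conormal vectors have suitable centralizers. The second statement, Proposition~\ref{prop:reduction}, replaces $G$ by the centralizer of an element of $T$. It uses Ginzburg's limit formula for characteristic cycles \cite{Gin}. We show that in depth two one of these statements always applies, apart from the situation in (R2), which is handled directly. The form of the recursion was suggested by the growth algorithm of Khovanov and Kuperberg for $\mathfrak{sl}_3$ webs \cite{KK}.

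We do not obtain a formula for all Schubert varieties in depth three or more, where these reductions no longer suffice. Also, the formula in (b) is an alternating sum, whereas the cominuscule formula of \cite{MS} is the push-forward of a single Chern class.

Most earlier calculations concern depth one. Bressler, Finkelberg and Lunts \cite{BFL} showed that the IH characteristic cycles in Grassmannians are irreducible, and Boe and Fu \cite{BF} found recursions for the Euler obstructions in the classical cominuscule spaces. LeVan and Raicu \cite{LR} made the recursion positive for the Lagrangian Grassmannian. The two exceptional cominuscule spaces were settled by computer in \cite{MS2}, where the general calculation of Euler obstructions is described as open. Jones \cite{Jon} and Jeon \cite{Jeo} obtained Mather classes from small resolutions, and Graham, Jeon and Larson \cite{GJL} did so for certain orbit closures of a symmetric subgroup. Singh \cite{Sin} treated the covexillary Schubert varieties of type A. Theorem~\ref{thm:main} requires neither a small resolution nor an irreducible IH cycle.

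We work over $\C$. Local arguments take place in the analytic topology.

\section{Preliminaries on flag manifolds and characteristic cycles}\label{sec:prelim}

\subsection{Flag manifolds}
For the sake of induction we enlarge the setting slightly. From now on $G$ is connected and reductive, and $\cH$ is the $W$-orbit of a rational cocharacter $h\in\operatorname{Lie}T$ on which all roots take integer values. We call $\gamma(h)$ the \emph{label} of the root $\gamma$. Let $\fg=\bigoplus\fg_i(h)$ be the grading by labels, let $\fp_h=\fg_{\ge0}(h)$, and let $X$ be the variety of conjugates of $\fp_h$. Its $T$-fixed points are the $\fp_v$ with $v\in\cH$, and $X_v^\circ=B\cdot\fp_v$. Equation \eqref{E:def} defines $N_h$ as before.

Let $\fn$ be the nilradical of $\fb$, and fix root vectors $e_\gamma$. For $I\subset\Delta$ we use the standard notation $P_I$, $L_I$, $W_I$, $R_I$. If $\alpha\in\Delta$ and $\alpha(h)>0$, then $\ell(s_\alpha h)=\ell(h)+1$, and $X_h^\circ\cup X^\circ_{s_\alpha h}$ is an orbit of the minimal parabolic subgroup $P_\alpha$.

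Fix a nondegenerate invariant symmetric form on $\fg$ which is integral and positive definite on the cocharacter lattice. It identifies $T^*_{\fp}X$ with $\fp^\perp$, and gives the moment map $\mu:T^*X\to\fg$. For $a\in\fg$, the function $(\mu,a)$ is a Hamiltonian for the vector field of $a$. Write $\Lambda_h=T^*_{X_h}X$. The fibre of $\Lambda_h$ over $\fp_h$ is the Lie algebra
\[ \fu_h=\fn\cap\fg_{>0}(h), \]
and $\mu(\Lambda_h)\subset\fn$.

\subsection{Characteristic cycles}
On a smooth variety $Z$, the characteristic cycle of a constructible function is defined by linearity from $\CC(\Eu_Y)=(-1)^{\dim Y}[T^*_YZ]$. We need two known facts.

\begin{enumerate}[label=(F\arabic*)]
\item \cite[Prop.~9.4.2 and \S9.7]{KS}. Let $f:Z\to Z'$ be a proper morphism of smooth varieties. If $\xi\in T^*_yZ'$ lies in the support of $\CC(f_*\varphi)$, then the pull-back of $\xi$ to some point of $f^{-1}(y)$ lies in the support of $\CC(\varphi)$.
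\item \cite[Thm.~3.2]{Gin}; see also \cite[\S3]{SV}. Let $g$ be a regular function on $Z$, and let $S$ be a smooth, irreducible, closed subvariety of $\{g\ne0\}$. Consider the closure in $T^*Z\times\C$ of the set of pairs $(\xi+t\,d\log g,\,t)$, with $\xi$ in the conormal bundle of $S$. The divisor of $t$ on this closure is $(-1)^{\dim S}\CC(\one_S)$.
\end{enumerate}

\subsection{The action of the Weyl group}
Pair $[v]\in\Z[\cH]$ with a $B$-invariant constructible function by evaluation at $\fp_v$. By \eqref{E:def}, the basis of $\Z[\cH]$ dual to the functions $\Eu_{X_h}$ is
\[ M_h=\sum_{v\ge h}(-1)^{\ell(v)-\ell(h)}n_{h,v}[v]. \]
The coefficient of $[h]$ in $M_h$ is $1$. The next lemma is a weak form of Hotta's formula \cite{Hot}.

\begin{lemma}\label{lem:support}
If $I\subset\Delta$ and $u\in W_I$, then $uM_h$ is a linear combination of the $M_v$ with $\Lambda_h\subset P_I\Lambda_v$.
\end{lemma}

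\begin{proof}
By iteration it suffices to treat $I=\{\alpha\}$ and $u=s_\alpha$. A $B$-invariant function $\varphi$ induces a function $\tilde\varphi$ on $P_\alpha\times^BX$. Let $f:P_\alpha\times^BX\to X$ be the action map. The fibre of $f$ over $\fp_v$ is a projective line, on which $\tilde\varphi$ is $T$-invariant. Only its two fixed points contribute to the Euler characteristic, so
\[ (f_*\tilde\varphi)(\fp_v)=\varphi(\fp_v)+\varphi(\fp_{s_\alpha v}). \]
Thus $f_*\tilde\varphi=\varphi+s_\alpha\varphi$.

If $\varphi=\Eu_{X_v}$, then $\tilde\varphi$ is the Euler obstruction of $P_\alpha\times^BX_v$. A covector in the conormal space of this subvariety restricts on each fibre $X$ to an element of $\Lambda_v$. By (F1), $\CC(f_*\tilde\varphi)$ is supported on $P_\alpha\Lambda_v$. Hence $s_\alpha\Eu_{X_v}$ involves only those $\Eu_{X_h}$ with $\Lambda_h\subset P_\alpha\Lambda_v$. The lemma is the transposed statement.
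\end{proof}

\section{Reduction to a subgroup}\label{sec:reduction}

In this section the depth is arbitrary. We realize the numbers $n_{h,v}$ as multiplicities in one degeneration, and then take a slice of it.

\subsection{Twisted conormal spaces}
Consider the smooth variety
\[ \cX=G\cdot\{(\fp_h,\,th+x,\,t): x\in\fg_{>0}(h),\ t\in\C\}\ \subset\ X\times\fg\times\C. \]
Its fibre over $t=0$ is $T^*X$. Write its points as $(y,\xi,t)$, and let $\cL\subset\cX$ be the subset where $\xi\in\fb$. Let $\cL_v$ be the closure of the part of $\cL$ lying over $X_v^\circ$. On this part we have $\xi\in tv+\fn$. Consequently $\cL=\bigcup_v\cL_v$, and
\begin{equation}\label{E:Lv}
\cL_v\ \text{ is the closure of }\ \{(y,\xi,t)\in\cX: t\ne0,\ \xi\in tv+\fn\}.
\end{equation}

\begin{lemma}\label{lem:limit}
The divisor of $t$ on $\cL_v$ is $\sum_hn_{h,v}[\Lambda_h]$. In particular $n_{h,v}\ge0$.
\end{lemma}

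\begin{proof}
After scaling the form, the functionals $(v,\cdot)$ for $v\in\cH$ are the extremal weights of an irreducible $G$-module $V$. Then $X$ embeds in $\bP(V)$, with $\fp_v$ going to the corresponding weight line. For $f\in V^*$ and a point $y=[\tilde y]\in X$ with $f(\tilde y)\neq0$, define $\xi_f(y)\in\fg$ by
\[ (\xi_f(y),a)=f(a\tilde y)/f(\tilde y)\qquad(a\in\fg). \]
The map $(y,\xi,t)\mapsto(y,\xi-t\xi_f(y),t)$ identifies $\cX$ with $T^*X\times\C$ over $\{f\ne0\}$. Moreover $\xi_{f'}-\xi_f=d\log(f'/f)$.

Let $f_v$ be the coordinate on $V$ of weight $(v,\cdot)$. It is $B$-semi-invariant on the linear span of $X_v$. Hence $X_v\cap\{f_v\ne0\}=X_v^\circ$, and $\xi_{f_v}(y)\in\fn^\perp=\fb$ for $y\in X_v^\circ$. For such $y$, the condition $\xi\in\fb$ says that $\xi-t\xi_{f_v}(y)$ is conormal to $X_v^\circ$. In the chart given by $f$, the variety $\cL_v$ is therefore the family in (F2) for the cell $X_v^\circ$ and $g=f_v/f$. The claim follows from (F2) and \eqref{E:def}.
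\end{proof}

\subsection{A slice}
Let $\sigma\in T$ have finite order, and let $G'$ be the identity component of its centralizer, with Weyl group $W'$. Write $\fg=\fg'\oplus\fm$, where $\fm$ is the sum of the nontrivial eigenspaces of $\sigma$. Primes will denote the objects attached to $G'$, $B\cap G'$ and the orbit $W'h$.

\begin{proposition}\label{prop:reduction}
Suppose that some $x\in\fu_h\cap\fg'$ satisfies
\begin{equation}\label{E:onto}
\fm\cap\fu_h\subset[x,\fn\cap\fp_h].
\end{equation}
Then $N_h=N'_h$.
\end{proposition}

\begin{proof}
We work near the point $z=(\fp_h,x,0)$, where $\cX'$ is the fixed locus of $\sigma$ in $\cX$. Let $E\subset T_z\cX$ be the sum of the nontrivial eigenspaces of $\sigma$. It is a symplectic subspace of $T_z(T^*X)$, of dimension $2k$, where $k=\dim(\fm\cap\fg_{>0}(h))$.

Let $F\subset E$ be the image of $\fm\cap\fn$ under the infinitesimal action. The projection of $F$ to the tangent space of $X$ has rank $\dim(\fm\cap\fn\cap\fg_{<0}(h))$. Its kernel is $[x,\fm\cap\fn\cap\fp_h]$, which equals $\fm\cap\fu_h$ by \eqref{E:onto}. Thus $\dim F=k$.

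The functions $(\xi,a)$ with $a\in\fm\cap\fn$ vanish on $\cL$, and their differentials cut out the symplectic orthogonal $F^\perp$ in $E$. Since $\cL$ is $B$-stable, its Zariski tangent space satisfies $F\subset T_z\cL\cap E\subset F^\perp$. Both inclusions are equalities, because $\dim F=\dim F^\perp$.

Choose local coordinates in which $\sigma$ is linear, so that $\cX\simeq\cX'\times E$. Let $F'$ be a $\sigma$-stable complement to $F$ in $E$, and put $\Sigma=\cX'\times F'$. Then $\sigma$ acts trivially on the Zariski tangent space of the germ $\cL\cap\Sigma$. As $\sigma$ has finite order, it acts trivially on the germ itself. Hence $\cL\cap\Sigma=\cL\cap\cX'=\cL'$.

Let $\mathfrak f\subset\fm\cap\fn$ be a subspace mapping isomorphically onto $F$. The map
\[ \mathfrak f\times\Sigma\to\cX,\qquad (a,z')\mapsto\exp(a)z', \]
is a local isomorphism preserving $t$, and it identifies $\mathfrak f\times\cL'$ with $\cL$. By \eqref{E:Lv}, it identifies $\mathfrak f\times\cL'_v$ with $\cL_v$ for $v\in W'h$, and the other $\cL_v$ do not contain $z$. It also identifies $\mathfrak f\times\Lambda'_h$ with $\Lambda_h$, since the first maps into the second and both are smooth of the same dimension. Now compare multiplicities using Lemma~\ref{lem:limit}.
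\end{proof}

\section{Conormal spaces and simple reflections}\label{sec:reflections}

\subsection{Free simple roots}
The depth is still arbitrary. For $x\in\fn$, let $x_\alpha$ be the coefficient of $e_\alpha$ in $x$. We say that a simple root $\alpha$ with $\alpha(h)>0$ is \emph{free at $h$} if there are an open set $\Omega\subset\fu_h$ which meets the hyperplane $x_\alpha=0$, and a holomorphic map $\eta:\Omega\to\fu_h$, such that
\[ [\eta(x),x]=0\quad\text{and}\quad\eta(x)_\alpha=1\qquad\text{for all }x\in\Omega. \]
For instance, $\alpha$ is free if $e_\alpha$ is central in $\fu_h$.

\begin{proposition}\label{prop:free}
If $\alpha$ is free at $h$, then $N_h=\theta_\alpha N_{s_\alpha h}$.
\end{proposition}

\begin{proof}
Put $h'=s_\alpha h$. We will show that
\begin{equation}\label{E:claim}
\Lambda_{h'}\subset P_\alpha\Lambda_v\quad\Longrightarrow\quad v\in\{h,h'\}.
\end{equation}
Granting this, Lemma~\ref{lem:support} shows that $s_\alpha M_{h'}$ is a combination of $M_h$ and $M_{h'}$. Since $X_{h'}$ is smooth along the divisor $X_h^\circ$, the coefficient of $[h']$ in $M_h$ is $-1$. Comparing the coefficients of $[h]$ and $[h']$ gives $M_h=(s_\alpha-1)M_{h'}$. This is the assertion once the signs are removed.

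\smallskip
\emph{Step 1: coordinates.} The vector field of $e_{-\alpha}$ is not tangent to $X_h^\circ$ at $\fp_h$. Choose a small smooth hypersurface $Y$ through $\fp_h$ which is transverse to this vector field and contains the germ of $X_h^\circ$. Put $g_p=\exp(pe_{-\alpha})$. The map $\C\times Y\to X$, $(p,y)\mapsto g_py$, is everywhere a local isomorphism. It induces a local symplectomorphism
\[ \Psi:T^*\C\times T^*Y\to T^*X. \]
Let $(p,q)$ be the coordinates on $T^*\C$, so that $q=(\mu,e_{-\alpha})$.

Choose $x_0\in\Omega$ with $(x_0)_\alpha=0$. It corresponds to a point with $p=q=0$. Near its component in $T^*Y$, choose Darboux coordinates $\kappa=(\kappa_i)$, $\nu=(\nu_i)$ such that $\nu=0$ is the conormal bundle of $X_h^\circ$ in $Y$. We restrict $(q,\kappa,\nu)$ to a small polydisc, and let $p$ range over all of $\C$. Then $\Psi$ maps
\[ \{p=\nu=0\}\ \text{ into }\ \Lambda_h,\qquad \{q=\nu=0\}\ \text{ into }\ \Lambda_{h'}, \]
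in both cases with open image.

\smallskip
\emph{Step 2: an equation for $\mu^{-1}(\fn)$.} Translating by a local section of the orbit map $\exp\fn\to X_h^\circ$, extend $\eta$ to a neighborhood of $(\fp_h,x_0)$ in $\Lambda_h$. We obtain a holomorphic function $\eta(q,\kappa)\in\fn$, with $\eta_\alpha=1$, whose vector field vanishes at $\Psi(0,q,\kappa,0)$. The Hamiltonian of the element $\eta(q,\kappa)$ therefore has zero differential at that point. It also has value zero there, since $(\fn,\fn)=0$. It follows that
\[ H(q,\kappa,\nu)=\bigl(\mu\Psi(0,q,\kappa,\nu),\ \eta(q,\kappa)\bigr) \]
belongs to the square of the ideal $(\nu)$.

By equivariance, $H=(\mu\Psi(p,q,\kappa,\nu),\Ad(g_p)\eta)$ for every $p$. The difference $\eta-e_\alpha$ lies in the nilradical of the Lie algebra of $P_\alpha$. Hence $\Ad(g_p)\eta\equiv cp^2e_{-\alpha}$ modulo $\fb$, for a constant $c\ne0$. We conclude that
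\begin{equation}\label{E:key}
c\,p^2q=H\quad\text{on }\Psi^{-1}\mu^{-1}(\fn),\qquad\text{where }H\in(\nu)^2.
\end{equation}

\smallskip
\emph{Step 3: orders of vanishing.} Suppose that $\Lambda_{h'}\subset P_\alpha\Lambda_v$ and $v\ne h,h'$. As $\Lambda_{h'}$ is $P_\alpha$-stable, it equals $P_\alpha(\Lambda_v\cap\Lambda_{h'})$. The intersection is $B$-stable, so the union of its translates by the $g_p$ contains a dense Zariski open subset of $\Lambda_{h'}$. Thus for each $\kappa$ in a nonempty open set there is a $p$ with $\Psi(p,0,\kappa,0)\in\Lambda_v$.

Let $\widehat\Lambda$ be the normalization of $\Psi^{-1}(\Lambda_v)$. The locus $\{q=\nu=0\}$ is nowhere dense in $\widehat\Lambda$, since $v\ne h'$, and its image under $\kappa$ has interior points. By Sard's theorem it contains a divisor $D$ on which $\kappa$ generically has maximal rank $\dim X-1$. At a general point of $D$ the space $\widehat\Lambda$ is smooth, with local coordinates $(\kappa,\tau)$ such that $D=\{\tau=0\}$.

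The form $dp\wedge dq+\sum d\kappa_i\wedge d\nu_i$ vanishes on $\widehat\Lambda$, which gives
\begin{equation}\label{E:lagr}
\frac{\partial\nu_i}{\partial\tau}=\frac{\partial p}{\partial\tau}\frac{\partial q}{\partial\kappa_i}-\frac{\partial p}{\partial\kappa_i}\frac{\partial q}{\partial\tau}.
\end{equation}
If $p$ or $q$ vanished identically near our point, then so would $\nu$, and $v$ would be $h$ or $h'$. So $p$ and $q$ have finite orders $a\ge0$ and $b\ge1$ along $D$. By \eqref{E:lagr} and $\nu|_D=0$, every $\nu_i$ has order at least $a+b$. Now \eqref{E:key} gives $2a+b\ge2(a+b)$, which contradicts $b\geq 1$. This proves \eqref{E:claim}.
\end{proof}

\subsection{Double edges}
From now on all labels lie in $\{0,\pm1,\pm2\}$.

\begin{lemma}\label{lem:double}
Rule \textup{(R2)} holds.
\end{lemma}

\begin{proof}
Put $I=\{\alpha,\beta\}$. For $v\in\cH$, the orbit $O_v=P_I\cdot\fp_v$ fibres over the flag manifold $F_v=L_I\cdot\fp_v$ of $\mathrm{Sp}_4$. The fibres are the orbits of the unipotent radical of $P_I$. The bound on the labels excludes the complete flag manifold, so $\dim F_v\le3$. Let $Z_v\subset T^*X$ be the closure of the set of covectors, at points of $O_v$, which vanish on the tangent spaces of the fibres. It is irreducible of dimension $\dim X+\dim F_v$, and it contains $P_I\Lambda_v$.

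For the given $h$ we have $F_h=\bP^3$. The orbit $W_Ih$ consists of
\[ h_0=h,\qquad h_1=s_\alpha h_0,\qquad h_2=s_\beta h_1,\qquad h_3=s_\alpha h_2, \]
and $X_{h_i}\cap O_h$ is the preimage of a linear subspace $\bP^i$. The group $\mathrm{Sp}_4$ is transitive on planes, and every covector on $\bP^3$ is conormal to some plane. Hence $P_I\Lambda_{h_2}=Z_h$. If $\Lambda_{h_2}\subset P_I\Lambda_v$, it follows that $Z_h\subset Z_v$. Then $Z_h=Z_v$ by dimension, and so $v\in W_Ih$. By Lemma~\ref{lem:support}, $rM_{h_2}$ is a combination of $M_{h_0},\dots,M_{h_3}$.

By triangularity, such a combination is determined by its projection to $\Z[W_Ih]$. The varieties $X_{h_i}\cap O_h$ are smooth, so $M_{h_i}$ projects to $[h_i]-[h_{i+1}]$ for $i\le2$. The reflection $r=s_\beta s_\alpha s_\beta$ exchanges $h_0$ with $h_2$, and $h_1$ with $h_3$. Therefore $rM_{h_2}=M_{h_0}$. Taking absolute values of the coefficients, and using Lemma~\ref{lem:limit}, we get $N_h=rN_{rh}$.
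\end{proof}

\section{Mather classes of Schubert varieties}\label{sec:mather}

In this section we verify the hypotheses of Propositions~\ref{prop:reduction} and~\ref{prop:free} in the situations of (R1) and (R3), and we deduce Theorem~\ref{thm:main}. An integer subscript on a subspace of $\fg$ denotes the degree with respect to $h$.

\subsection{Removing a cap}

\begin{lemma}\label{lem:cap}
Rule \textup{(R1)} holds.
\end{lemma}

\begin{proof}
It suffices to find $\sigma$ such that $G'$ has root system $\Gamma\sqcup\Gamma^\perp$, together with an $x$ satisfying \eqref{E:onto}. Indeed, $X'$ is then the product of the flag manifolds attached to $h$ by $\Gamma$ and by $\Gamma^\perp$. The first factor is $\mathrm{SL}_3/B$ or $\bP^1$, and $h$ indexes its point cell. Its Schubert varieties are smooth, and the M\"obius function of its Bruhat order takes the values $\pm1$ on intervals. So it contributes the sum over $W_\Gamma$ with all coefficients equal to $1$. Euler obstructions are multiplicative on products, and hence $N_h=N'_h=\sum_{u\in W_\Gamma}uN_h^\perp$.

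\smallskip
\emph{Ordinary caps.} Let $I=\{\alpha,\beta\}$. Take $x=e_\alpha+e_\beta$ and $\sigma=\alpha^\vee(\zeta)\beta^\vee(\zeta^2)$, where $\zeta$ is a primitive cube root of unity. Let $U$ be an irreducible $L_I$-submodule of the nilradical of $\operatorname{Lie}P_I$, with highest weight $(a,b)$ for $\mathfrak{sl}_3$. On $U$ the element $h$ acts as $\alpha^\vee+\beta^\vee+c$ for a constant $c$. Its extreme eigenvalues are $c\pm(a+b)$, so $a+b+|c|\le2$. The case $(a,b)=(1,1)$ cannot occur, because root spaces are one dimensional. Thus either $U$ is trivial for $\mathfrak{sl}_3$, or it has no zero weight and $\sigma$ acts on it by $\zeta^{a+2b}\ne1$. This shows that $G'$ has the required roots, and that $\fm\cap\fn$ is the sum of the nontrivial $U$.

Decompose a nontrivial $U$ under the principal $\mathfrak{sl}_2$ containing $x$, with neutral element $2(\alpha^\vee+\beta^\vee)$. If $a+b=1$, it is irreducible, and its lowest weight vector has degree $c-1\le0$. If $a+b=2$, then $c=0$, and again all lowest weight vectors have degree at most $0$. Hence $U_{>0}=[x,U_{\ge0}]$, which proves \eqref{E:onto}.

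\smallskip
\emph{Type $G_2$.} Take $x=e_\alpha$ and $\sigma=\alpha^\vee(-1)$. The roots of this component fixed by $\sigma$ are $\pm\alpha$ and $\pm(3\alpha+2\beta)$, as required. The space $\fm\cap\fn$ is the $\alpha$-string from $\beta$ to $3\alpha+\beta$. Its labels are $-1,0,1,2$, so \eqref{E:onto} holds.

\smallskip
\emph{Type $F_4$.} Write roots by their coefficients on $\Delta$. The simple roots of $\Gamma$ are $\delta=0001$ and $\delta'=1231$, both of label $1$. This pair is $W$-conjugate to $(\alpha_3,\alpha_4)$, so the ordinary case provides $\sigma$. Take $x=e_\delta+e_{\delta'}$. The roots of $\fm\cap\fu_h$ are
\[
\begin{array}{lcccccc}
\text{label }1:&0011&0111&1111&0121&1121&1221\\
\text{label }2:&1242&1342&2342&0122&1122&1222.
\end{array}
\]
Let $\rho$ be in the first row. Then $\rho-\delta$ is a positive root of label $0$, and its sum with $\delta'$ is not a root. So $[x,e_{\rho-\delta}]$ is a nonzero multiple of $e_\rho$. Furthermore exactly one of $\rho+\delta$ and $\rho+\delta'$ is a root, namely the one displayed below $\rho$, and $[x,e_\rho]$ spans its root space. This proves \eqref{E:onto}.
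\end{proof}

\subsection{Finding a free root}

\begin{lemma}\label{lem:minimal}
Let $\gamma\in R^+$ have minimal height subject to $\gamma(h)=2$, and let $S\subset\Delta$ be its support. Then $\gamma$ is a long root of $R_S$, and $\delta(h)=\delta(\gamma^\vee)$ for all $\delta\in R_S$.
\end{lemma}

Here all roots of a simply laced system are regarded as long.

\begin{proof}
Let $\delta\ne\gamma$ be a positive root with $s_\gamma\delta<0$, and put $k=\delta(\gamma^\vee)\ge1$. Then $\delta'=k\gamma-\delta$ is a positive root and $\delta(h)+\delta'(h)=2k$, so $k\le2$. If $k=2$, both $\delta$ and $\delta'$ have label $2$. Since $\delta-\gamma=\gamma-\delta'$ is a root, one of them has smaller height than $\gamma$, which is impossible. Thus $k=1$. Both $\delta$ and $\delta'$ now have smaller height than $\gamma$, so both have label $1$.

We have shown that $h$ and $\gamma^\vee$ agree on the inversions of $s_\gamma$, and that no inversion is longer than $\gamma$. A reduced word for $s_\gamma$ involves exactly the simple reflections in $S$. Hence the inversions span the same space as $S$, and they include roots of each length occurring in $R_S$. Both claims follow.
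\end{proof}

\begin{proposition}\label{prop:exists}
In the situation of \textup{(R3)}, the chosen root $\alpha$ satisfies $\alpha(h)>0$ and is free at $h$.
\end{proposition}

\begin{proof}
If no positive root has label $2$, then $\fu_h$ is abelian. If $\gamma$ is simple, then $\alpha=\gamma$ and $e_\alpha$ is central in $\fu_h$. In both cases we are done. Assume now that $\gamma$ is not simple. We may also assume that $R$ is irreducible.

We use the notation of Lemma~\ref{lem:minimal}. By that lemma, $\alpha\in S$ and $\alpha(h)=\alpha(\gamma^\vee)=1$. If $\beta=s_\alpha\gamma$ were simple, then $S=\{\alpha,\beta\}$ would have type $A_2$, $B_2$ or $G_2$, with labels $(1,1)$, $(1,0)$ or $(1,-1)$ respectively. Then (R1) or (R2) would apply. So $s_\alpha\gamma$ is not simple, and it is a sum of two positive roots of $R_S$. Both summands take the value $1$ on $(s_\alpha\gamma)^\vee$, while $\alpha$ takes the value $-1$, so neither is $\alpha$. Applying $s_\alpha$, we get
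\[ \gamma=\delta+\delta',\qquad \delta,\delta'\in R_S^+\setminus\{\alpha\},\qquad \delta(h)=\delta'(h)=1. \]

Let $\fl\oplus\fv$ be the Levi decomposition of $\operatorname{Lie}P_S$. Then $\fl_2=\C e_\gamma$. Put $e=e_\delta+e_{\delta'}$, an element of $\fu_h$ whose $\alpha$-coefficient is zero. For $x\in\fu_h$ near $e$, let $\bar x$ be its component of degree one, and let $x_L$ be its component in $\fl_1$. Note that $x-\bar x$ is central in $\fu_h$. Since $[e_\delta,e]$ spans $\fl_2$, there is a unique holomorphic function $c(x)$ such that
\[ \eta_L=e_\alpha-c(x)e_\delta \]
commutes with $x_L$. We distinguish three cases.

\smallskip
\emph{Case 1: types $F_4$ and $G_2$.} We claim that $\fv_2=0$. Then $\eta=\eta_L$ commutes with $x$, as required. The claim is clear if $S=\Delta$. Since $s_\alpha\gamma$ is not simple, the only other possibilities are $S$ of type $B_3$ or $C_3$ in $F_4$. Write $h=\gamma^\vee+k\omega^\vee$, where $\omega^\vee$ is the fundamental coweight of the omitted node and $k\in\Z$. On $\fv$ the eigenvalues of $\gamma^\vee$ are $0$ and $\pm1$, so the claim holds when $k\le0$.

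For $B_3$, the eigenspace $\omega^\vee=2$ is the $7$-dimensional representation. It contains a root of label $2k+1$, so $k\le0$. For $C_3$, the eigenspace $\omega^\vee=1$ contains a root of label $k+1$, so $k\le1$. Here $\gamma=0122$, and the simple roots have labels $k-1,0,0,1$. Thus $k=1$ would give the sporadic cap, which is excluded.

\smallskip
\emph{Case 2: types A, B, D and E.} Here $\gamma$ is long in $R$, and we may take $\delta,\delta'$ long as well. This needs proof only in type $B_n$. There the only non-simple positive long root which is not a sum of two positive long roots is $\varepsilon_{n-1}+\varepsilon_n$. If this were $s_\alpha\gamma$, we would have $\alpha=\varepsilon_{n-2}-\varepsilon_{n-1}$ and $\gamma=\varepsilon_{n-2}+\varepsilon_n$. But for this $\gamma$, rule (R3) selects the short root $\varepsilon_n$.

Thus $e$ is principal in the $\mathfrak{sl}_3$ with simple roots $\delta,\delta'$. It lies in an $\mathfrak{sl}_2$-subalgebra $\mathfrak s\subset\fl$ with neutral element $2\gamma^\vee$. The eigenvalues of $\gamma^\vee$ on $\fv$ lie in $\{0,\pm1\}$, so $\fv=\fv'\oplus\fv''$, where $\mathfrak s$ acts trivially on $\fv'$ and $\fv''$ is a sum of $3$-dimensional irreducible modules. Since $h-\gamma^\vee$ centralizes $\fl$, these modules may be chosen graded. Each occupies three consecutive degrees, all at most $2$. Therefore $\fv''_1=[\fv_0,e]$, and $\gamma^\vee$ acts on $\fv''_2$ by $1$. We also have $\fl_1=[\fl_0,e]$.

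Let $K$ be the connected subgroup with Lie algebra $\fl_0\oplus\fv_0$. By the preceding paragraph, the map
\[ K\times\fv'_1\to\fl_1\oplus\fv_1,\qquad (g,z)\mapsto g(e+z), \]
is a submersion at $(1,0)$. For $x$ near $e$ we may therefore write $\bar x=g(e+z)$, with $g$ and $z$ depending holomorphically on $x$. Let $\eta'\in\fl_1$ be the $\fl$-component of $g^{-1}\eta_L$. Reducing modulo the ideal $\fv$ shows that $[e,\eta']=0$.

The element $[z,\eta']\in\fv_2$ has $\gamma^\vee$-weight $1$. Hence there is a unique $\eta''\in\fv''_1$ of weight $0$ such that $[e,\eta'']=-[z,\eta']$. As $\ad z$ commutes with $\mathfrak s$, the bracket $[z,\eta'']$ lies in $\fv''_2$. It has weight $0$, so it vanishes. Altogether $[e+z,\eta'+\eta'']=0$. Then $\eta=g(\eta'+\eta'')$ is holomorphic in $x$ and commutes with $x$. It belongs to $\eta_L+\fv_1$, so $\eta\in\fu_h$ and $\eta_\alpha=1$.

\smallskip
\emph{Case 3: type $C_n$.} Realize $\mathfrak{sp}_{2n}$ on the ordered basis $b_1,\dots,b_n,b_{-n},\dots,b_{-1}$, with $\langle b_i,b_{-i}\rangle=1$ for $i>0$, so that $\fn$ is upper triangular. Since the label $2$ occurs, all coordinates $\varepsilon_i(h)$ lie in $\{0,\pm1\}$. By Lemma~\ref{lem:minimal}, and because $s_\alpha\gamma$ is not simple, either $\gamma=\varepsilon_i-\varepsilon_k$ with $k\ge i+3$, or $\gamma=2\varepsilon_i$ with $i\le n-2$. The coordinates of $h$ in positions $i,\dots,k$, respectively $i,\dots,n$, are $(1,0,\dots,0,-1)$, respectively $(1,0,\dots,0)$, with at least two zeros. So there is an index $j<n$ such that
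\[ \varepsilon_j(h)=\varepsilon_{j+1}(h)=0\quad\text{and}\quad\alpha\in\{\varepsilon_{j-1}-\varepsilon_j,\ \varepsilon_{j+1}-\varepsilon_{j+2}\}. \]

Let $\phi$ be the self-adjoint matrix which exchanges $b_j$ with $b_{j+1}$, exchanges $b_{-j}$ with $b_{-j-1}$, and kills the other basis vectors. For any $x\in\fu_h$, the matrix $y=\bar x\phi+\phi\bar x$ lies in $\mathfrak{sp}_{2n}$ and has degree one. It is upper triangular, because the exchanged vectors are adjacent and have the same $h$-weight. Thus $y\in\fu_h$. Moreover $[\bar x,y]=\bar x^2\phi-\phi\bar x^2=0$, since $\phi$ is supported on the zero weight space and $h$ has no eigenvalue $\pm2$ on $\C^{2n}$. Finally, $y_\alpha$ is a nonzero constant times $x_\rho$, where $\rho=\alpha+\varepsilon_j-\varepsilon_{j+1}$. So $\eta=y/y_\alpha$ has the required properties in a neighborhood of $e_\rho$.
\end{proof}

\subsection{The formula for Mather classes}

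\begin{proof}[Proof of Theorem~\ref{thm:main}]
In (R0) the cell $X_h^\circ$ is open, so $N_h=[h]$. Rules (R1) and (R2) are Lemmas~\ref{lem:cap} and~\ref{lem:double}. Rule (R3) follows from Propositions~\ref{prop:free} and~\ref{prop:exists}. Each application of (R1) shrinks the root system, and each application of (R2) or (R3) increases $\ell(h)$. The bound on the labels is preserved throughout. So the recursion terminates, and (a) is proved.

The two matrices in \eqref{E:def} are unitriangular and inverse to each other. Expanding the inverse as a geometric series gives the formula for $e_{w,v}$. Applying the equivariant MacPherson transformation to the first equation in \eqref{E:def} gives $\cMaT(X_w)=\sum_ve_{w,v}\csmT(X_v^\circ)$. Together with \eqref{E:csm} this proves (b).

Euler obstructions commute with smooth pull-back \cite[Prop.~3.3]{MS}. Apply this to the two smooth maps $g\mapsto gQ$ and $g\mapsto g^\epsilon P$ on $G$. We obtain $\Eu_Y(uQ)=e_{w,u^\epsilon h_P}$, and (c) follows from \eqref{E:csm} in the same way.
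\end{proof}

Let $P_{w,v}$ be the parabolic Kazhdan--Lusztig polynomial, that is, the Poincar\'e polynomial of the local intersection cohomology of $X_w$ along $X_v^\circ$.

\begin{corollary}\label{cor:IH}
Let $G/P$ have depth at most two. The multiplicity of $T^*_{X_h}(G/P)$ in the characteristic cycle of the IH sheaf of $X_w$ is
\[ \sum_{h\le v\le w}(-1)^{\ell(w)-\ell(v)}\,n_{h,v}\,P_{w,v}(1), \]
where the $n_{h,v}$ are given by \textup{(R0)--(R3)}.
\end{corollary}

\begin{proof}
The stalkwise Euler characteristic of this perverse sheaf is the function $(-1)^{\ell(w)}\sum_vP_{w,v}(1)\one_{X_v^\circ}$. By \eqref{E:def}, $\CC(\one_{X_v^\circ})=(-1)^{\ell(v)}\sum_hn_{h,v}[\Lambda_h]$.
\end{proof}

\subsection{Examples}\label{ss:examples}

\begin{example}
Let $X=\mathrm{IG}(2,6)$. We write $h$ as the word formed by the signs of its three coordinates, so that $h_P=\word{++0}$. The reflection in (R2) is $r(a,b,c)=(a,-c,-b)$. The last column below lists the terms of $N_h$, with repetitions.
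\[
\begin{array}{c|c|c|l}
h&\ell(h)&\text{rule}&\text{terms of }N_h\\ \hline
\word{-{}-0}&7&\text{(R0)}&\word{-{}-0}\\
\word{-0-}&6&\theta_2&\word{-0-},\ \word{-{}-0}\\
\word{0-{}-}&5&\theta_1&\word{0-{}-},\ \word{-0-}\\
\word{-0+}&5&\theta_3&\word{-0+},\ \word{-0-}\\
\word{0-+}&4&\theta_3&\word{0-+},\ \word{0-{}-},\ \word{-0+},\ \word{-0-}\\
\word{-+0}&4&\text{(R2)}&\word{-+0},\ \word{-0+}\\
\word{0+-}&3&\theta_2&\word{0+-},\ \word{0-+},\ \word{-+0},\ \word{-0+},\ \word{-0-},\ \word{-{}-0}\\
\word{+-0}&3&\theta_1&\word{+-0},\ \word{-+0},\ \word{0-+},\ \word{-0+}\\
\word{+0-}&2&\text{(R1)}&\word{+0-},\ \word{0+-},\ \word{+-0},\ \word{0-+},\ \word{-+0},\ \word{-0+}\\
\word{0++}&2&\theta_3&\word{0++},\ \word{0+-},\ \word{0-+},\ \word{0-{}-},\ \word{-0+},\ \word{-0+},\ \word{-0-},\ \word{-0-}\\
\word{+0+}&1&\theta_3&\word{+0+},\ \word{+0-},\ \word{0++},\ \word{0+-},\ \word{0-+},\ \word{0-{}-},\ \word{-0+},\ \word{-0-}\\
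\word{++0}&0&\text{(R2)}&\word{++0},\ \word{+0+},\ \word{0+-},\ \word{0-+},\ \word{-0-},\ \word{-{}-0}
\end{array}
\]
Take $w=\word{-0+}$ and $v=\word{0++}$. Then $X_w$ consists of the isotropic planes which meet a fixed Lagrangian subspace nontrivially, and $X_v$ of those contained in it. Theorem~\ref{thm:main} gives $\Eu_{X_w}=2$ on $X_v$ and $\Eu_{X_w}=1$ on the rest of $X_w$. Hence
\[ \cMaT(X_w)=\csmT(X_w)+\csmT(X_v). \]
This can be checked directly. The singularity transverse to $X_v$ is the cone over the cubic scroll in $\bP^4$. Its Euler obstruction is the Euler characteristic of the scroll minus that of a general hyperplane section, namely $4-2$.
\end{example}

\begin{example}
Let $X=G_2/P_2$ be the adjoint variety. It has one cell in each dimension $0,\dots,5$, and we index the cells by their dimensions. The rules give
\begin{align*}
N_5&=[5],& N_2&=[2]+[3]+[4]+[5],\\
N_4&=[4]+[5],& N_1&=[1]+[2]+[3]+[4],\\
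N_3&=[3]+[4],& N_0&=[0]+[1]+2[2]+2[3]+[4]+[5],
\end{align*}
where $N_1$ comes from the sporadic cap. Thus $e_{2,1}=1$ and $e_{2,0}=n_{0,1}n_{1,2}-n_{0,2}=-1$. With $\alpha$ short and $\beta$ long, we obtain
\[ \cMaT(X_2)=(\cT_\alpha\cT_\beta+\cT_\beta-1)[pt]. \]
The surface $X_2$ is the cone over a twisted cubic, whose Euler obstruction at the vertex is indeed $2-3$. In particular the nonnegativity of Euler obstructions, which holds in depth one \cite{LR,MS2}, does not persist in depth two.
\end{example}

\end{document}
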